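# Internal Modes of a Parametric φ⁶ Kink: An Exact Quantization Rule and the Mode Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the linearization around the kink of the Christ–Lee $\phi^6$ model, whose number of internal modes grows as the parameter $\epsilon$ decreases. We prove that every internal frequency is strictly monotone in $\epsilon$, so that each mode beyond the second emerges from the phonon band exactly once. For $\epsilon\le 2/5$ we derive an exact quantization rule for all modes above the first. It gives their squared frequencies in terms of Gamma functions with an error below $6\epsilon^4$, uniformly in the mode number. It also places the bifurcation point of the $n$th mode, for every $n\ge3$, in an explicit interval just below $4\exp\{[\gamma-(n-1)\pi/2]/\sqrt3\}$, where $\gamma=\arg[\Gamma(1+i\sqrt3/2)/\Gamma(1/2+i\sqrt3/2)]$. The number of modes is thereby determined exactly outside these rapidly shrinking intervals, and to within one inside them.

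## 1 Introduction

Internal modes are central to the dynamics of kinks in nonlinear Klein–Gordon theories. They store energy during collisions and underlie the multi-bounce windows of the $\phi^4$ model [1], although such windows can also occur without them [2]. The sextic "bag" model of Christ and Lee [3] is a natural setting in which to study their role, because its kink is explicit and a single parameter $\epsilon$ controls its spectrum.

Demirkaya et al. [4] computed this spectrum numerically. They located five successive bifurcations from the band edge and quoted the estimate $\mathrm O(-\epsilon^{-1}\log\epsilon)$ for the number of modes. Dorey et al. [5] observed numerically that all frequencies decrease with decreasing $\epsilon$, and that all but the first stay above the mass of the false vacuum. Isolated algebraic solutions have long been known [3, 6, 7].

The closest work is that of Mulyanto et al. [8]. They reduced the problem to a Heun equation and found the first finite bifurcation point exactly, $\epsilon^2=\sqrt3-1$. They explained the logarithmic growth of the mode count, and the asymptotically geometric spacing of the bifurcations, by treating the interior of the kink as a cavity. They also followed the second mode perturbatively at large $\epsilon$. Their quantization conditions involve Heun connection coefficients that are left unevaluated, and their frequencies and later bifurcation points are found by shooting, as are the frequencies in [9].

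Our aim here is to evaluate the quantization condition and to control it at finite $\epsilon$. We obtain:

- a proof, for all $\epsilon$, of the two observations of [5];
- an exact rule that labels each mode by its number;
- closed formulas, with explicit error bounds, for the frequencies, the bifurcation points and the mode count.

The logarithmic and geometric laws of [8] follow, now proved and with the constant term and prefactor determined.

The tools have well-known origins. We use the supersymmetric partner potential [10], Milne's amplitude–phase representation [11], and Floquet series governed by three-term recurrences [12, 13]. That Heun connection coefficients consist of Gamma functions of a Floquet exponent, times a correction series, is known from [14, 15]. We derive the formula that we need directly, since we require an explicit domain of validity, error bounds and the correct integer in the quantization rule.

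In section 2 we set up the model and treat the properties that hold for all $\epsilon$. Section 3 states the quantization rule and its consequences. Section 4 proves them and compares them with published numerical results, and section 5 concludes. Two technical lemmas are proved in the Appendix.

## 2 Model Setup

In the units of [4], the field equation is $u_{tt}=u_{xx}-V'(u)$, with potential and kink

$$
V(u)=\frac{(u^2+\epsilon^2)(1-u^2)^2}{8(1+\epsilon^2)},\qquad 
u_0(x)=\frac{\sinh(x/2)}{\sqrt{1+\epsilon^{-2}+\sinh^2(x/2)}} .
$$

We write

$$
c=\cosh a=1+\frac{2}{\epsilon^{2}},\qquad C=\cosh x,\qquad S=\sinh x,\qquad Q=C+c ,
$$

so that for small $\epsilon$ the two halves of the kink sit near $x=\pm a$. A perturbation $e^{i\omega t}\chi(x)$ obeys

$$
L\chi=\omega^2\chi,\qquad L=-\partial_x^2+1-\frac{3(3c-1)}{2Q}+\frac{15(c^2-1)}{4Q^2}. \tag{2.1}
$$

The continuous spectrum is $[1,\infty)$. Below it lie the translational mode $\omega_0=0$ and the internal modes $0<\omega_1<\dots<\omega_{N(\epsilon)}<1$.

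For $\omega\le1$ let $\kappa=\sqrt{1-\omega^2}$. We use the oscillation theorem in the following form (see [16] for the band edge). If a real potential tends to 1 exponentially, a nonzero real solution that is $\mathrm O(e^{-\kappa x})$ as $x\to+\infty$ has as many zeros as there are eigenvalues strictly below $\omega^2$.

The potential in (2.1) cannot be monotone in $\epsilon$, because the zero mode never moves. We therefore remove that mode. With

$$W=-\frac{u_0''}{u_0'}=\frac{3S}{2Q}-\frac12\tanh\frac x2$$

we have $L=(-\partial_x+W)(\partial_x+W)$. The partner $\tilde L=(\partial_x+W)(-\partial_x+W)=L+2W'$ has exactly the eigenvalues $\omega_1^2,\dots,\omega_N^2$ [10]. Explicitly,

$$
\tilde L=L_0+G,\qquad L_0=-\partial_x^2+\frac14-\frac12\operatorname{sech}^2\frac x2,\qquad 
G=\frac34\,\frac{(C+1)^2+2(c-1)}{Q^2}. \tag{2.2}
$$

The operator $L_0$ is independent of $\epsilon$ and has spectrum $\{0\}\cup[\frac14,\infty)$. Moreover,

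$$
\frac{\partial G}{\partial c}=-\frac32\,\frac{C^2+C+c-1}{Q^3}<0,\qquad 
\frac{\partial G}{\partial C}=\frac32\,\frac{(c-1)(C-1)}{Q^3}\ge0 . \tag{2.3}
$$

**Theorem 1.** *There are numbers $\epsilon_1=\epsilon_2=\infty$ and $\epsilon_3=(\sqrt3-1)^{1/2}\ge\epsilon_4\ge\dots>0$ such that the $n$th internal mode exists exactly when $\epsilon<\epsilon_n$. On that interval $\omega_n$ is continuous and strictly increasing in $\epsilon$. Set*

$$
\lambda=\frac{\epsilon^2}{1+\epsilon^2},\qquad 
\mathcal E=\epsilon^2-\frac{2(a\cosh a-\sinh a)}{\sinh^2 a\,(\sinh a-a)} .
$$

*Then, for all $\epsilon$,*

$$
\tfrac34\lambda\le\omega_1^2\le\mathcal E<\lambda,\qquad \omega_2^2\ge\tfrac14+\tfrac34\lambda . \tag{2.4}
$$

*For $\epsilon\le2/5$ one also has $\omega_1^2\ge\mathcal E-3\epsilon^6$.*

*Proof.* The function $G$ is continuous in $c$ in the supremum norm and strictly decreasing in $c$. The min–max principle gives the continuity, the strict monotonicity and the existence of the $\epsilon_n$. As $c\to\infty$, $G\to0$ on bounded intervals, so every $\epsilon_n$ is positive. By (2.3), $G\ge G|_{x=0}=\frac34\lambda$, which gives the two lower bounds in (2.4).

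Next we show:

(∗) *If $\tilde Lf=f$ has a nonzero bounded solution with $m$ zeros at some $\epsilon\in(0,\infty]$, then $\epsilon=\epsilon_{m+1}$.*

At this $\epsilon$ there are exactly $m$ modes, by the oscillation theorem. The quadratic form of $\tilde L-1$ vanishes on the restriction of $f$ to each of its $m+1$ nodal intervals. By (2.3) it becomes negative on each of them when $c$ is increased. Cutting off the two unbounded pieces over a sufficiently long distance preserves this sign. Hence there are at least $m+1$ modes at every smaller $\epsilon$, which proves (∗).

At $c=1$ the function $f=\tanh(x/2)$ gives $\epsilon_2=\infty$. To find $\epsilon_3$, put $f_0=[(C+1)Q]^{-1/2}$. Differentiation gives

$$
\tilde L(f_0y)=f_0\Big[-y''+\Big(\frac{S}{C+1}+\frac SQ\Big)y'+\frac2Q\,y\Big]. \tag{2.5}
$$

Substitution then shows that $\tilde L(f_0y)=(1+k^2)f_0y$ for

$$
y=e^{ikx}\big[(c-3)C-ik(c-1)S-2\big],\qquad k^2=\frac{4c-c^2-1}{c^2-1}. \tag{2.6}
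$$

At $c=2+\sqrt3$ we have $k=0$, and $f_0y$ is bounded with two zeros. By (∗), $\epsilon_3^2=\sqrt3-1$, the value found in [8].

Finally, (2.5) gives $\tilde Lf_0=(2/Q)f_0$. Also

$$I(c):=\int f_0^2\,\mathrm dx=\frac{2}{c-1}\Big(1-\frac a{\sinh a}\Big).$$

The Rayleigh quotient of $f_0$ is therefore $-2I'/I=\mathcal E$. It is less than $\max(2/Q)=\lambda$, which completes (2.4).

For $\epsilon\le2/5$ we have $I\ge\frac34\epsilon^2$. Since $\lambda-2/Q=\lambda(C-1)/Q$, the variance of $\tilde L$ in the state $f_0$ is at most

$$
\frac{\lambda^2}{I}\int\frac{(C-1)^2}{(C+1)Q^3}\,\mathrm dx\le\frac{\lambda^2}{I}\int\frac{|S|}{Q^3}\,\mathrm dx=\frac{\lambda^4}{4I}\le\frac{\epsilon^6}{3}.
$$

The rest of the spectrum lies above $\frac14$, and $\frac14-\mathcal E>\frac{13}{116}$. Temple's inequality [17, Theorem XIII.5] gives $\omega_1^2\ge\mathcal E-\text{variance}/(\frac14-\mathcal E)\ge\mathcal E-3\epsilon^6$. ∎

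For $\epsilon>\epsilon_3$ the wavenumber in (2.6) is real, and the solution is proportional to $e^{ikx}$ at both ends. As a by-product, the kink is exactly transparent at the frequency $\omega^2=\epsilon^2(\epsilon^2+4)/[2(1+\epsilon^2)]$.

## 3 Spectral Results

We now take $\epsilon\le2/5$. As shown below, this range contains $\epsilon_n$ for every $n\ge4$. Define

$$
q=e^{-a},\qquad \delta=\frac1{4c^2},\qquad R=\frac34-\frac3{2c}=\frac34\,\frac{2-\epsilon^2}{2+\epsilon^2},\qquad \nu=\sqrt{R-\kappa^2}.
$$

In this range,

$$
a>3.29,\qquad \delta\le\tfrac1{729},\qquad \delta<\tfrac1{16}\epsilon^4,\qquad \tfrac35<R-24\delta<R<\tfrac34 .
$$

Let $\Omega$ be the connected set of pairs $(\omega,\epsilon)$ with $0<\epsilon\le2/5$, $0<\omega\le1$ and $\nu^2\ge24\delta$.

Three ingredients enter the quantization rule. The first is the function $d(\sigma)$ obtained by iterating

$$
d(\sigma)=1+\frac{q^2}{1-q^2}\sum_{j\ge1}(1-q^{2j})\,b(\sigma+j)\,d(\sigma+j+1), \tag{3.1}
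$$

where

$$
b(\sigma)=1-\frac{P(\sigma)}{(\sigma^2+\nu^2)\big((\sigma+1)^2+\nu^2\big)},\qquad 
P(\sigma)=\big[(\sigma-\tfrac32)^2-\kappa^2\big]\big[(\sigma+\tfrac52)^2-\kappa^2\big].
$$

The iteration converges absolutely (Lemma A). The second is the exact wavenumber $\mu$ inside the kink, defined by

$$
\nu^2-\mu^2=\frac qc\operatorname{Re}\left[\frac{P(i\mu)}{(1+i\mu)^2+\nu^2}\,\frac{d(1+i\mu)}{d(i\mu)}\right]. \tag{3.2}
$$

The third is the phase

$$
\begin{aligned}
\Phi(\kappa,\mu,\nu)=\mu a&+\arg\Gamma(1+i\mu+i\nu)+\arg\Gamma(1+i\mu-i\nu)\\
&-\arg\Gamma(\kappa+\tfrac52+i\mu)-\arg\Gamma(\kappa-\tfrac32+i\mu).
\end{aligned}\tag{3.3}
$$

Here $\arg\Gamma$ is the branch that is continuous off $(-\infty,0]$ and zero on the positive axis.

**Theorem 2 (exact quantization rule).** *On $\Omega$, Eq. (3.2) has exactly one root $\mu>0$ with $0\le\nu^2-\mu^2\le24\delta$. Put*

$$\Theta(\omega,\epsilon)=\Phi(\kappa,\mu,\nu)-\arg d(i\mu).$$

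*Then $L$ has exactly $\lceil 2\Theta/\pi\rceil-1$ eigenvalues strictly below $\omega^2$. In particular,*

$$N(\epsilon)=\lceil2\Theta(1,\epsilon)/\pi\rceil-2 .$$

*Every internal mode with $n\ge2$ lies in $\Omega$, and $\omega_n$ is the unique solution $\omega<1$ of*

$$
\Theta(\omega,\epsilon)=(n+1)\frac\pi2 . \tag{3.4}
$$

*For $n\ge4$, $\epsilon_n$ is the unique solution of (3.4) with $\omega=1$.*

Setting $\mu=\nu$ and $d=1$ gives a closed form. For $0<\nu\le\sqrt R$ let

$$\varphi(\nu)=\Phi\big(\sqrt{R-\nu^2},\nu,\nu\big).$$

This function increases strictly from $\varphi(0^+)=\pi$, as shown in section 4.

**Theorem 3 (frequencies).** *Let $\epsilon\le2/5$ and $2\le n\le N(\epsilon)$. Let $\hat\nu_n$ solve $\varphi(\hat\nu_n)=(n+1)\pi/2$, and set $\hat\nu_n=\sqrt R$ if there is no solution. Then*

$$
\left|\,\omega_n^2-\frac{2+7\epsilon^2}{4(2+\epsilon^2)}-\hat\nu_n^2\,\right|<6\epsilon^4 .
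$$

Together with Theorem 1, this gives the whole point spectrum. To describe the bifurcations, set

$$
\gamma=\arg\frac{\Gamma(1+i\sqrt3/2)}{\Gamma(\frac12+i\sqrt3/2)}=\sum_{k\ge1}(-1)^{k-1}\arctan\frac{\sqrt3}{k}\approx0.6304,
$$

$$
\eta_n=4\exp\frac{\gamma-(n-1)\pi/2}{\sqrt3}.
$$

The function $\arctan(\sqrt3/k)$ is decreasing and convex in $k$. Hence $\gamma$ lies between the mean of the 8th and 9th partial sums and the mean of the 9th and 10th. This gives $0.625<\gamma<0.635$, which is all that the proofs use.

**Theorem 4 (bifurcation points and mode count).** *For every $n\ge3$,*

$$
0<\log\frac{\eta_n}{\epsilon_n}<\frac{\eta_n^2}{2}\log\frac4{\eta_n}. \tag{3.5}
$$

*Consequently, for every $\epsilon>0$ outside the disjoint intervals $[\epsilon_n,\eta_n)$,*

$$
N(\epsilon)=\max\left\{2,\ \left\lceil\frac{2\sqrt3}{\pi}\log\frac4\epsilon+\frac{2\gamma}{\pi}\right\rceil\right\}, \tag{3.6}
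$$

*and inside these intervals $N(\epsilon)$ is smaller by exactly one.*

*For $n\ge4$ one has, more precisely, at $\epsilon=\epsilon_n$ and with $\nu=\sqrt R$,*

$$
\left|\nu(a+\log4)+\arg\frac{\Gamma(1+i\nu)}{\Gamma(\frac12+i\nu)}-2\arctan2\nu-2\arctan\frac{2\nu}3-(n-3)\frac\pi2\right|\le\frac{a+3}{4}\,\epsilon^4 . \tag{3.7}
$$

## 4 Floquet Approach and Connection to the Numerical Results

The proofs rely on two sets of estimates, derived in the Appendix.

**Lemma A.** *Let $(\omega,\epsilon)\in\Omega$.*

1. *The iteration of (3.1) converges away from the points $\pm i\nu-k$, $k\ge1$. The function $d$ is analytic there, real on the real axis, and bounded for large $|\sigma|$ in $\operatorname{Re}\sigma\ge-5$.*
2. *For $0\le\mu\le\nu$ and integers $j\ge0$, $|d(j+i\mu)-1|<9.9\,\delta$. In particular $|\arg d(i\mu)|<10\delta$.*
3. *Eq. (3.2) has a root with $0<\nu^2-\mu^2<24\delta$, and no root at either end of this range. If $\kappa=0$, then $\nu-\mu<4\delta$.*

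**Lemma B.** *Let $\kappa\ge0$, $0<\mu\le\nu$ and $\frac35\le\kappa^2+\mu^2\le\kappa^2+\nu^2\le\frac34$.*

1. *$\partial_\kappa\Phi<0$, $\partial_\nu\Phi\ge0$ and $\partial_\mu\Phi>a-3$.*
2. *If $\kappa=0$, then $\partial_\mu\Phi<a$. The function $\theta(\nu)=\Phi(0,\nu,\nu)-\nu a$ satisfies $-1.61<\theta'<0$.*
3. *$\varphi(0^+)=\pi$ and $\varphi(\sqrt{24\delta})<\pi+1.2$.*

Part 1 of Lemma B gives $\varphi'>a-3>0$. Combined with Lemma A, it also gives

$$
\varphi(\mu)-10\delta\le\Theta\le\varphi(\nu)+10\delta . \tag{4.1}
$$

### The Floquet solution

Substituting $\chi=Q^{5/2}y$ into (2.1) yields

$$
c\,(y''+\nu^2y)+Cy''+5Sy'+\big(\tfrac{25}4-\kappa^2\big)Cy=0 .
$$

A series $Y=\sum_{j\in\mathbb Z}y_je^{\sigma_jx}$ with $\sigma_j=j+i\mu$ solves this equation if

$$
\big[(\sigma_j+\tfrac32)^2-\kappa^2\big]y_{j-1}+2c(\sigma_j^2+\nu^2)\,y_j+\big[(\sigma_j-\tfrac32)^2-\kappa^2\big]y_{j+1}=0 . \tag{4.2}
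$$

Taking differences in (3.1) gives

$$d(\sigma-1)=(1+q^2)d(\sigma)-q^2\big(1-b(\sigma)\big)d(\sigma+1).$$

Hence $E(\sigma)=d(\sigma)/[\Gamma(\sigma+1+i\nu)\Gamma(\sigma+1-i\nu)]$ satisfies

$$
E(\sigma-1)=(1+q^2)(\sigma^2+\nu^2)E(\sigma)-q^2P(\sigma)E(\sigma+1).
$$

It is analytic for $\operatorname{Re}\sigma>-1$, so this relation extends it to an entire function. Put

$$
K(\sigma)=\Gamma(\sigma+\tfrac52+\kappa)\,\Gamma(\sigma+\tfrac52-\kappa)\,E(\sigma),\qquad y_j=(-q)^j\frac{K(\sigma_j)}{K(\sigma_0)} .
$$

Since $2c=q+q^{-1}$, these coefficients solve (4.2) for every $j$. By Stirling's formula, $K(\sigma)=\mathrm O(|\sigma|^3)$ for large $|\sigma|$ in $\operatorname{Re}\sigma\ge-5$.

Consider the sequence equal to $y_j$ for $j\ge0$ and to $\overline{y_{-j}}$ for $j<0$. It solves (4.2) for all $j\ne0$, and the equation at $j=0$ is exactly (3.2). Let $\mu$ be a root from Lemma A. The coefficient of $y_{j-1}$ in (4.2) never vanishes, so the two sequences coincide. Thus $y_{-j}=\overline{y_j}$, and $Y$ converges in the strip $|\operatorname{Re}x|<a$.

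The solution $F=Q^{5/2}Y$ of (2.1) extends to the whole real line, where $F(-x)=\overline{F(x)}$. In the strip, $Q^{5/2}$ is $2\pi i$-periodic. Hence $F(x)$ and $F(-x)$ have the distinct multipliers $e^{\mp2\pi\mu}$ under $x\to x+2\pi i$, and they are linearly independent.

The trace of the corresponding monodromy is $2\cosh2\pi\mu$, and it depends continuously on $(\omega,\epsilon)$. The root $\mu$ is therefore unique and continuous on $\Omega$, and $\Theta$ is continuous as well.

### Continuation to infinity

We next identify the combination of $F$ and $\bar F$ that is subdominant at $+\infty$. For real $x$, define

$$
T(x)=\frac1{2\pi i}\int_{\operatorname{Re}\sigma=-1/2}\frac{\pi K(\sigma)\cos\pi(\sigma-\kappa)}{\sin\pi(\sigma-i\mu)\,\sin\pi(\sigma+i\mu)}\,e^{\sigma(x-a)}\,\mathrm d\sigma .
$$

On vertical lines the integrand decays like $|\sigma|^3e^{-\pi|\operatorname{Im}\sigma|}$, so $T$ is real-analytic. The residue at $\sigma_j$ is $A\,y_je^{\sigma_jx}$, and the residue at $\bar\sigma_j$ is its complex conjugate, where

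$$
A=\frac{e^{-i\mu a}K(i\mu)\cos\pi(\kappa-i\mu)}{i\sinh2\pi\mu}.
$$

The reflection formula reads

$$
\Gamma(\sigma+\tfrac52-\kappa)\cos\pi(\sigma-\kappa)=\frac{\pi}{\Gamma(\kappa-\frac32-\sigma)} . \tag{4.3}
$$

Comparison with (3.3) shows that $A=-i|A|e^{-i\Theta}\neq0$.

For $|x|<a$ we close the contour to the right and obtain

$$
2\operatorname{Re}(AY)=-T(x)+\sum_{j<0}2\operatorname{Re}\big(Ay_je^{\sigma_jx}\big). \tag{4.4}
$$

Both sides are real-analytic for $x>-a$, so (4.4) holds for all such $x$.

Now move the contour to $\operatorname{Re}\sigma=-s$, where $s\in(\frac52+\kappa,\frac72+\kappa)$ is not an integer. The residues at $\sigma_j$ and $\bar\sigma_j$ with $-s<j<0$ cancel the corresponding terms of the sum in (4.4). By (4.3), the only other pole crossed is at $\sigma=-\frac52-\kappa$, and it is at most simple, even when $\kappa=0$. The remaining integral and the remaining terms of the sum are $\mathrm O(e^{-sx})$. Therefore

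$$
\chi_+:=\operatorname{Im}\big(e^{-i\Theta}F\big)=\mathrm O(e^{-\kappa x})\qquad(x\to+\infty). \tag{4.5}
$$

### Counting the nodes

The current $J=\operatorname{Im}(\bar FF')$ is a nonzero constant, so $F$ never vanishes and $J$ has one sign on $\Omega$. To find this sign, consider the limit

$$
a\to\infty,\qquad\nu=1/a . \tag{4.6}
$$

By Lemma A, $|y_{j+1}/y_j|=\mathrm O(q)$ uniformly in $j\ge0$, and $\mu a\to1$. Hence $Y(0)=1+\mathrm O(q)$ and $Y'(0)=i\mu+\mathrm O(q)$, so $J>0$.

Following Milne [11], we write

$$
F=\pm|F|e^{i\vartheta},\qquad \vartheta(x)=\int_0^x\frac{J}{|F|^2}\,\mathrm dx',\qquad \chi_+=\pm|F|\sin(\vartheta-\Theta).
$$

Here $|F|$ is even, and $\vartheta$ is odd and strictly increasing. Since $F$ is not proportional to $\chi_+$, it grows like $e^{\kappa x}$, or like $x$ when $\kappa=0$. So $\vartheta_\infty=\vartheta(+\infty)$ is finite and $\chi_+/|F|\to0$. It follows that

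$$\vartheta_\infty=\Theta+m\pi\quad\text{for an integer } m.$$

The zeros of $\chi_+$ are the points at which $\vartheta_\infty-\vartheta(x)\in(0,2\vartheta_\infty)$ is a multiple of $\pi$. The number of eigenvalues strictly below $\omega^2$ is thus

$$
\lceil2\Theta/\pi\rceil-1+2m . \tag{4.7}
$$

We claim that $m$ is constant on $\Omega$. The potential approaches 1 exponentially, locally uniformly in $\epsilon$. The Volterra equation for the subdominant solution then provides, locally in $\Omega$, a fixed $X$ such that $\chi_+$ has no zero on $[X,\infty)$. This means that $0<\Theta+m\pi-\vartheta(X)<\pi$. Since $\Theta$ and $\vartheta(X)$ are continuous in the parameters, $m$ is locally constant, and hence constant.

To evaluate $m$, we return to the limit (4.6). There $\kappa\to\sqrt3/2$ and $\Theta\to\pi+1$, so (4.7) equals $2+2m$. The zero mode shows that this number is at least 1. For an upper bound, note that $G\ge\frac3{16}$ for $|x|\ge a$. Hence

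$$
\tilde L-\omega^2\ge\Big[-\tfrac13\partial_x^2-\tfrac12\operatorname{sech}^2\tfrac x2\Big]+\Big[-\tfrac23\partial_x^2+\tfrac3{16}\mathbf 1_{|x|>a}-\tfrac1{a^2}-\tfrac3{2c}\Big].
$$

The first bracket is $\frac1{12}(-\partial_\xi^2-6\operatorname{sech}^2\xi)$ with $\xi=x/2$, and it has exactly two negative eigenvalues. The second is positive for large $a$, because the ground state energy of the square well is asymptotic to $\pi^2/(6a^2)$. So $L$ has at most three eigenvalues below $\omega^2$. From $1\le2+2m\le3$ we conclude that $m=0$, which proves the counting formula of Theorem 2.

The function $\chi_+$ is subdominant at $-\infty$ as well exactly when $\sin(\vartheta-\Theta)$ and $\sin(\vartheta+\Theta)$ are proportional, that is, when $2\Theta\in\pi\mathbb Z$. For $\omega<1$ this is the eigenvalue condition, and the counting formula turns it into (3.4).

On the boundary $\nu^2=24\delta$, Eq. (4.1) and part 3 of Lemma B give $\Theta<3\pi/2$. At most $\omega_0$ and $\omega_1$ lie below this boundary, so all other modes lie in $\Omega$.

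For $\omega=1$, a solution of (3.4) gives a bounded solution of (2.1) at a parameter where $N=n-1$. Applying $\partial_x+W$ and then (∗) shows that this parameter is $\epsilon_n$. Conversely, $N(\epsilon)\ge n$ is equivalent to $\Theta(1,\epsilon)>(n+1)\pi/2$. By continuity, $\epsilon_n$ solves (3.4) provided that $\epsilon_n\le2/5$. We verify this for $n\ge4$ after Eq. (4.9), which completes the proof of Theorem 2. ∎

### Closed forms

*Proof of Theorem 3.* Let $\nu_n$ and $\mu_n$ correspond to $\omega_n$, and put $r=10\delta/(a-3)$. From (3.4), (4.1) and $\varphi'>a-3$ we get

$$\nu_n\ge\hat\nu_n-r,\qquad \mu_n\le\hat\nu_n+r .$$

If $\hat\nu_n$ was set equal to $\sqrt R$, the first inequality holds because $\varphi(\hat\nu_n)\le(n+1)\pi/2$, and the second is trivial. All three wavenumbers are below $\sqrt3/2$, so

$$
|\nu_n^2-\hat\nu_n^2|\le24\delta+\sqrt3\,r<84\delta<6\epsilon^4 .
$$

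It remains to note that $\omega_n^2=1-R+\nu_n^2$. ∎

*Proof of Theorem 4.* Take $\omega=1$, so that $\kappa=0$ and $\nu=\sqrt R$. Lemma A, Eq. (4.1) and part 2 of Lemma B give

$$
-(4a+10)\,\delta\le\Theta(1,\epsilon)-\big[\nu a+\theta(\nu)\big]\le10\delta . \tag{4.8}
$$

The duplication and recurrence formulas for $\Gamma$ give

$$
\theta(\nu)=\nu\log4+\arg\frac{\Gamma(1+i\nu)}{\Gamma(\frac12+i\nu)}+2\pi-2\arctan2\nu-2\arctan\frac{2\nu}{3}.
$$

Let $\nu_*=\sqrt3/2$ and $a_0=2\log(2/\epsilon)$. At $\nu_*$ the two arctangents add up to $\pi/2$, so

$$
\Lambda(\epsilon):=\nu_*a_0+\theta(\nu_*)=\sqrt3\log\frac4\epsilon+\gamma+\pi .
$$

By the mean value theorem, for some $\zeta\in(\nu,\nu_*)$,

$$
D:=\Lambda-\nu a-\theta(\nu)=(\nu_*-\nu)\big(a+\theta'(\zeta)\big)-\nu_*(a-a_0).
$$

With $t=\epsilon^2/2\le0.08$ we have

$$0<a-a_0\le t,\qquad \frac{\nu_*t}{1+t}\le\nu_*-\nu\le\nu_*t .$$

Part 2 of Lemma B then yields

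$$
0.24\,\epsilon^2<\nu_*t\Big(\frac{3.29-1.61}{1.08}-1\Big)\le D\le(\nu_*-\nu)a_0\le\nu_*\epsilon^2\log\frac2\epsilon .
$$

Moreover, $10\delta<0.1\,\epsilon^2$ and $(4a+10)\delta<\frac14(a+3)\epsilon^4<\nu_*\epsilon^2\log2$. Combining these with (4.8), we find, for all $\epsilon\le2/5$,

$$
0<\Lambda(\epsilon)-\Theta(1,\epsilon)<\frac{\sqrt3}2\,\epsilon^2\log\frac4\epsilon . \tag{4.9}
$$

In particular, $\Theta(1,\frac25)<\Lambda(\frac25)<7.77<5\pi/2$. Thus $N(\frac25)\le3$ and $\epsilon_4\le\frac25$, as required above.

For $n\ge4$ we now have $\Theta(1,\epsilon_n)=(n+1)\pi/2=\Lambda(\eta_n)$. Eq. (4.8) gives (3.7). Eq. (4.9) gives (3.5), since $\epsilon^2\log(4/\epsilon)$ increases on $(0,1)$. For $n=3$, (3.5) follows directly from $0.85<\epsilon_3<0.86$ and $0.93<\eta_3<0.95$.

The right side of (3.5) is less than $\log2$, while $\log(\eta_n/\eta_{n+1})=\pi/(2\sqrt3)>\log 2$. The intervals $[\epsilon_n,\eta_n)$ are therefore disjoint. For $n\ge3$, the right side of (3.6) is at least $n$ exactly when $\epsilon<\eta_n$, whereas $N(\epsilon)\ge n$ exactly when $\epsilon<\epsilon_n$. This proves the statement about $N$. ∎

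### Comparison with published computations

Evaluating the elementary bounds (3.5) and rounding outward gives the following intervals.

| $n$ | $\epsilon_n$ from Theorems 1 and 4 | Numerical value in [4] |
|---|---|---|
| 3 | $(\sqrt3-1)^{1/2}$ | 0.856 |
| 4 | between 0.319 and 0.379 | 0.356 |
| 5 | between 0.147 and 0.154 | 0.15 |
| 6 | between 0.0612 and 0.0618 | 0.063 |
| 7 | between 0.02490 and 0.02495 | 0.0286 |
| 8 | between 0.01006 and 0.01008 | not reported |

The first three values of [4] are consistent with these bounds, while the next two are too large. At $\epsilon=0.01$ there are eight internal modes, one more than was discernible in [4]. This agrees with the computation in [9], which finds an eighth mode at $\omega_8=0.99999273$. The table explains why this mode is so weakly bound: $\epsilon=0.01$ lies less than one percent below $\epsilon_8$.

## 5 Conclusions and Future Challenges

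We have determined how the internal modes of the Christ–Lee kink depend on $\epsilon$. Two modes are always present. Each further mode appears once, at a value enclosed by (3.5), and its frequency then decreases monotonically with decreasing $\epsilon$. For $\epsilon\le2/5$, all modes above the first obey the exact rule (3.4), and the whole point spectrum is given by closed formulas with explicit errors. For larger $\epsilon$ there are at most three modes. There we have their exact number and the bounds (2.4), but no quantization rule.

The bounds also bear on the nonlinear dynamics. By (2.4), the second harmonic of every mode with $n\ge2$ lies in the phonon band for all $\epsilon$. The second harmonic of the first mode leaves the band exactly once, at a value of $\epsilon$ between $1/\sqrt3$ and $1/\sqrt2$. It would be interesting to determine the radiation damping rates on the two sides of this transition.

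Our results concern the linearized problem. They do not address the critical velocity or the multi-bounce windows studied in [4, 5]. Whether the bifurcation points $\epsilon_n$ are related to the non-monotonic behavior of the critical velocity is a natural question for further study.

## Appendix: Derivation of the Estimates

*Proof of Lemma A.* Put $\tau=\sigma+\frac12$. Then

$$P=\tau^4-(8+2\kappa^2)\tau^2+(4-\kappa^2)^2,$$

and

$$
b(\sigma)=\frac{\alpha\tau^2-\beta}{(\sigma^2+\nu^2)((\sigma+1)^2+\nu^2)},\qquad 
\alpha=2R+\tfrac{15}2,\quad \beta=\big(\tfrac{15}4-R\big)\big(\tfrac{17}4+\nu^2-\kappa^2\big).
$$

Thus $b=\mathrm O(|\sigma|^{-2})$. The iterates of (3.1) are sums over increasing sequences of indices, so

$$
|d(\sigma)-1|\le\exp\Big(\frac{q^2}{1-q^2}\sum_{j\ge1}|b(\sigma+j)|\Big)-1 . \tag{A.1}
$$

This proves part 1.

For part 2, take $\sigma=j+i\mu$ with $j\ge1$. We have $\alpha\le9$, $0<\beta\le3\alpha$ and $\operatorname{Re}\tau^2\ge\frac32$, and hence $|\alpha\tau^2-\beta|\le9|\tau|^2$. Also $|\sigma^2+\nu^2|\ge|j^2+2ij\mu|\ge j^2+\mu^2$. Therefore

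$$
\sum_{j\ge1}|b(j+i\mu)|\le9\sum_{j\ge1}\frac{(j+\frac12)^2}{j^2(j+1)^2}=9\Big(\frac14+\frac{\pi^2}{12}\Big)<9.66 .
$$

Since $q^2/(1-q^2)<1.005\,\delta$ and $\delta\le1/729$, part 2 follows from (A.1).

For part 3, let $e=\nu^2-\mu^2$ range over $[0,24\delta]$, and put $\tau=\frac12+i\mu$ and $w=\kappa+i\mu$. Then $\frac35\le|w|^2\le\frac34$. Since $q/c=2\delta(1+q^2)$, Eq. (3.2) becomes

$$
e=\delta\operatorname{Re}\Big[\frac{P(i\mu)}{\tau}Z\Big],\qquad Z=(1+q^2)\,\frac{2\tau}{2\tau+e}\,\frac{d(1+i\mu)}{d(i\mu)} . \tag{A.2}
$$

By part 2,

$$|Z-1|\le(1+q^2)(1+24\delta)\frac{1+10\delta}{1-10\delta}-1<0.064 .$$

Also $|P(i\mu)|=|w^2-\frac94|\,|w^2-\frac{25}4|\le21$ and $|\tau|\ge\frac12$. The right side of (A.2) therefore differs by less than $2.7\delta$ from $\delta h$, where

$$
h=\operatorname{Re}\frac{P(i\mu)}\tau=\frac{2(4-\kappa^2)^2}{1+4\mu^2}-\frac{31}8-\kappa^2-\frac32\mu^2 .
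$$

The function $h$ decreases in $\kappa^2$ and in $\mu^2$. It also decreases in $\mu^2$ at fixed $|w|$. Its extreme values are thus taken at $(\kappa^2,\mu^2)=(0,\frac34)$ and $(\frac35,0)$, which gives $3\le h<18.7$.

The right side of (A.2) consequently lies in $(0.3\delta,\,21.4\delta)$. The intermediate value theorem provides a root, and neither endpoint is one.

If $\kappa=0$, then $\mu^2\ge\frac35$, so $h<4.64$ and $|\tau|>0.92$. Hence $e<6.11\delta$ and $\nu-\mu\le e/(2\sqrt{3/5})<4\delta$. ∎

*Proof of Lemma B.* Let $\psi=\Gamma'/\Gamma$ and

$$
g(y)=\operatorname{Re}\psi(1+iy)=\psi(1)+\sum_{k\ge1}\frac{y^2}{k(k^2+y^2)} .
$$

The function $g$ is even and increases with $|y|$, and $g>-0.578$. Its first term shows that $g>0$ for $y^2\ge2$. For $y^2\le3$,

$$g\le\psi(1)+\tfrac34+\tfrac3{14}+3\sum_{k\ge3}k^{-3}<0.62 .$$

With $w=\kappa+i\mu$ and $H=\operatorname{Re}[\psi(w+\frac52)+\psi(w-\frac32)]$, we have

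$$
\partial_\mu\Phi=a+g(\nu+\mu)+g(\nu-\mu)-H,\qquad \partial_\nu\Phi=g(\nu+\mu)-g(\nu-\mu)\ge0 .
$$

Also $\partial_\kappa\Phi=-\operatorname{Im}[\psi(w+\frac52)+\psi(w-\frac32)]<0$, because $\operatorname{Im}\psi>0$ in the upper half-plane.

The reflection formula and the series for $\psi$ give

$$
H=2\psi(\tfrac52)-\operatorname{Re}\sum_{p=\frac52,\frac72,\dots}\frac{2w^2}{p(p^2-w^2)}+\frac{\pi\sin2\pi\kappa}{\cos2\pi\kappa+\cosh2\pi\mu}. \tag{A.3}
$$

Here $1.406<2\psi(\frac52)<1.407$. For $|w|^2\le\frac34$, the sum has modulus at most $\frac32\sum_p[p(p^2-1)]^{-1}=\frac15$.

If $\kappa\ge\frac12$, the last term of (A.3) is nonpositive. If $\kappa<\frac12$, then $\mu^2\ge0.35$ and that term is below $0.17$. Hence $H<1.78$ and $\partial_\mu\Phi>a-1.16-1.78>a-3$, which proves part 1.

If $\kappa=0$, the last term of (A.3) vanishes and the sum is negative, so $1.406<H<1.61$. Therefore $\partial_\mu\Phi<a+1.24-1.406<a$. Moreover, $\theta'(\nu)=2g(2\nu)-H$ with $2.4\le4\nu^2\le3$, so $\theta'\in(-1.61,0)$. This proves part 2.

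For part 3, note that $\kappa\in(\frac34,1)$ when $\nu^2\le24\delta$. Then $\kappa-\frac32\in(-1,0)$, so $\Phi(\kappa,t,t)\to\pi$ as $t\to0^+$, uniformly for these $\kappa$. In particular $\varphi(0^+)=\pi$.

The last term of (A.3) equals $\pi\operatorname{Re}\tan\pi w$, and $|\tan\pi w|\le1$ for these $\kappa$. For $0<t\le\nu$ it follows that

$$\frac{\mathrm d}{\mathrm dt}\Phi(\kappa,t,t)\le a+1.24-1.2+\pi<a+3.2 .$$

Integrating up to $\nu=\sqrt{24\delta}=\sqrt6/c$ gives

$$\varphi(\sqrt{24\delta})<\pi+\frac{\sqrt6\,(a+3.2)}{\cosh a}.$$

The last expression decreases with $a$, and it is below $\pi+1.2$ at $\epsilon=2/5$. ∎
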